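\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ah}{\hat{\alpha}}
\newcommand{\bits}{\{-1,1\}}

\title{The Boolean Functions Grown from an Arbitrary Connective\\ OR\\
How Long It Takes to Grow a Random Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A growth process builds a random Boolean formula by iterating one
connective. Brodsky and Pippenger found the limiting distributions for
linear and for monotone connectives. We strengthen their results in two
directions. First, we treat every nonlinear connective and every initial
distribution: apart from trivial ties, the entries of the truth table become
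independent. This determines all limiting distributions, including the
non-uniform ones. Second, for every monotone balanced connective other than
a projection, we determine to within an additive constant the depth at which
the distribution becomes uniform on the slice functions in total variation.
For $n$ variables it is $(n-\log n)/\log(1/\lambda)$, where $\lambda$ is the
sum of the squared influences of the connective. We also show that
Savick\'y's process converges in depth $\Theta(n)$ for every balanced
nonlinear connective.

\medskip\noindent{\bf Keywords:} random formulas, growth processes,
probabilistic amplification, cutoff
\end{abstract}

\section{Introduction}

Iterating a single gate on independent inputs is an old device. Moore and
Shannon~\cite{MS} used it to make relay networks reliable, and
Valiant~\cite{Va} used it to obtain short monotone formulas for majority.
These arguments follow one entry of the truth table at a time.
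Savick\'y~\cite{Sa90} followed the whole table. He proved that a balanced
nonlinear connective, started from literals and constants, produces in the
limit a uniformly random function. He later showed that, for a fixed number
$n$ of variables, the error decays exponentially with the depth~\cite{Sa95}.

Brodsky and Pippenger~\cite{BP} determined the limits for linear and for
monotone connectives. Their central theorem concerns a monotone balanced
non-projection connective, started from projections and constants: for even
$n$ the limit is uniform on the slice functions of the middle level. For a
$k$-adic connective they also gave an explicit convergence bound for this
process and for Savick\'y's, which takes effect at a depth of order at least
$4^n(k+1)^{2^n}$. (All our references to~\cite{BP} are to the preprint.) They
left open the classification of the uniform limits, and had no conjecture
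for the non-uniform ones.

Later work has mostly varied the model. Fournier, Gardy and
Genitrini~\cite{FGG} studied balanced trees with random And/Or gates,
Mozeika and Saad~\cite{MoS} made the gates noisy, and Mozeika, Li and
Saad~\cite{MLS} met the same recurrence in layered networks. The closest
quantitative result that we know is due to Caputo, Labb\'e and
Lacoin~\cite{CLL}. They proved cutoff, an abrupt fall of the total variation
distance from near $1$ to near $0$, for a recombination process in which
each entry is copied from one of two independent parents. There a fresh coin
is tossed for every entry at every step. In a growth process the only
randomness is in the leaves, and all $2^n$ entries share it.

This paper asks what a growth process converges to, and when.
Theorem~\ref{thm:indep} answers the first question for all nonlinear
connectives, and so completes the classification begun in~\cite{BP}.
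Theorem~\ref{thm:linear} shows that Savick\'y's process always converges in
depth linear in $n$. Theorems~\ref{thm:cutoff} and~\ref{thm:slice} give
upper and lower bounds on the depth that differ by an additive constant, for
a class that contains all monotone balanced non-projection connectives.

\section{Definitions}

We write $1$ for true and $-1$ for false. A {\bf connective} is a map
$\alpha:\bits^k\to\bits$. It is {\bf linear} if it has the form
$\pm\prod_{j\in S}u_j$, and {\bf balanced} if its mean is zero. Throughout,
$\alpha$ is nonlinear and, without loss of generality, depends on all its
arguments.

Let $\Omega$ be a finite set of {\bf points}, usually the assignments to $n$
variables. For a distribution $\nu$ on $\bits^\Omega$, let $T\nu$ be the
distribution of $x\mapsto\alpha(f_1(x),\ldots,f_k(x))$, where the $f_j$ are
drawn independently from $\nu$. The {\bf growth process} with initial
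distribution $\mu$ is the sequence $\pi_i=T^i\mu$. Thus $\pi_i$ describes
the root of a complete $k$-ary formula of depth $i$ whose leaves are
labelled independently according to $\mu$. Let $X_i$ have distribution
$\pi_i$. For $W\subseteq\Omega$ we write $\nu^W$ for the marginal of $\nu$
on $W$; taking marginals commutes with $T$.

The {\bf characteristic polynomial} $A(p)$ is the probability that $\alpha$
is true when its arguments are independently true with probability $p$. It
maps each of $(0,1)$ and $\{0,1\}$ into itself. We put
\[
p_i(x)=\Pr[X_i(x)=1]=A^i(p_0(x)),\qquad \rho_i(x,y)=\E X_i(x)X_i(y),
\]
where $A^i$ is the $i$th iterate.

The uniform distribution is denoted by $U$. We use the {\bf total variation}
and {\bf Hellinger} distances,
\[
\|\nu-\nu'\|=\frac12\sum_f|\nu(f)-\nu'(f)|,\qquad
H(\nu,\nu')^2=\sum_f\Bigl(\sqrt{\nu(f)}-\sqrt{\nu'(f)}\Bigr)^2 .
\]
Recall that $H$ is a metric, that $H^2$ is jointly convex, and that
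$\|\nu-\nu'\|\le H(\nu,\nu')\le\sqrt2$. Total variation dominates the
distance $\max_f|\nu(f)-\nu'(f)|$ used in~\cite{BP}. Logarithms are binary.
Constants, including those in $O(\cdot)$, depend only on $\alpha$ unless
stated otherwise.

\section{Growing Independent Values}\label{sec:indep}

Call two points $x,y$ {\bf tied} if $X_0(x)=X_0(y)$ almost surely, or if
$X_0(x)=-X_0(y)$ almost surely and there is a sign $s$ with
$\alpha(-u)=s\alpha(u)$ for all $u$. For every $i\ge1$ we then have
$X_i(x)=X_i(y)$ in the first case and $X_i(x)=sX_i(y)$ in the second. Being
tied is an equivalence relation, so it is enough to describe $X_i$ on a set
$\Omega'$ containing one point from each class.

We adapt Savick\'y's induction on the number of points~\cite{Sa90}, using
biased Fourier expansions (see~\cite{OD}) that change with the point and
with the depth. For $0<p<1$ let $\phi_p(u)=(u-2p+1)/(2\sqrt{p(1-p)})$. This
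has mean $0$ and variance $1$ when $u$ is true with probability $p$. Hence
there is an orthonormal expansion
\begin{equation}\label{eq:expand}
\phi_{A(p)}(\alpha(u))=\sum_{S\ne\emptyset}b_p(S)\prod_{j\in S}\phi_p(u_j),
\qquad \sum_S b_p(S)^2=1,
\end{equation}
whose coefficients are continuous in $p$.

\begin{lemma}\label{lem:coef}
For every $p\in(0,1)$, we have $b_p(S)\neq0$ for some $S$ with $|S|\ge2$,
and $|b_p(S)|<1$ for all $S$.
\end{lemma}
\begin{proof}
The left side of~\eqref{eq:expand} takes exactly two values and depends on
at least two arguments. A sum of non-constant functions of two or more
distinct arguments takes at least three values, which proves the first
claim. If the second failed, the expansion would be a single term with
$|S|\ge2$. Such a term takes at least three values unless $p=1/2$, and in
that case $\alpha$ would be linear.
\end{proof}

Let $\nu$ be a distribution on $\bits^W$ under which the value at $x$ is
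true with probability $p(x)$. Put
$c(\nu)=\E_{f\sim\nu}\prod_{x\in W}\phi_{p(x)}(f(x))$ if every $p(x)$ lies
in $(0,1)$, and $c(\nu)=0$ otherwise. Call $\nu$ {\bf nearly independent} if
its marginals on all proper subsets of $W$ are product distributions. Such a
$\nu$ is itself a product exactly when $c(\nu)=0$.

\begin{lemma}\label{lem:top}
If $\nu$ is nearly independent and every $p(x)$ lies in $(0,1)$, then
\[
c(T\nu)=\sum_{S\neq\emptyset}c(\nu)^{|S|}\prod_{x\in W}b_{p(x)}(S).
\]
\end{lemma}
\begin{proof}
Multiply the expansions~\eqref{eq:expand}, choosing a set $S_x$ for each
$x\in W$. The expectation of a term factors over the $k$ arguments. The
$j$th factor is $1$ if $j$ lies in no $S_x$, is $c(\nu)$ if $j$ lies in
every $S_x$, and is $0$ otherwise. So only the terms with all $S_x$ equal
remain.
\end{proof}

\begin{theorem}\label{thm:indep}
Let $\alpha$ be any nonlinear connective and $\mu$ any initial distribution.
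Let $\omega_i$ be the distribution on $\bits^{\Omega'}$ under which the
values are independent and the value at $x$ is true with probability
$A^i(p_0(x))$. Then $\|\pi_i^{\Omega'}-\omega_i\|\to0$ as $i\to\infty$.
\end{theorem}
\begin{proof}
We show by induction on $|W|$, for $W\subseteq\Omega'$, that every
accumulation point of the sequence $\pi_i^W$ is a product. By compactness
this suffices. The case $|W|=1$ is trivial.

Let $W=\{x,y\}$. We may assume $p_0(x),p_0(y)\in(0,1)$, since otherwise one
of the two values is deterministic at every depth. Put $c_i=c(\pi_i^W)$.
Lemma~\ref{lem:top} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:pair}
|c_{i+1}|\le|c_i|\Bigl(\sum_S b_{p_i(x)}(S)^2\,c_i^{2|S|-2}\Bigr)^{1/2}
\le|c_i|\le1 .
\end{equation}
If $|c_1|=1$, then $|c_0|=1$, and so $X_0(x)=-X_0(y)$ because the points are
not tied. Every $u\in\bits^k$ occurs at $x$ with positive probability, so
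$|c_1|=1$ then forces $\alpha(-u)=s\alpha(u)$ with a fixed sign $s$. This is
again a tie. Hence $|c_1|<1$. By Lemma~\ref{lem:coef} and continuity,
whenever $i\geq1$ and $p_i(x)\in[\epsilon,1-\epsilon]$, the square root
in~\eqref{eq:pair} is at most a number less than $1$ that does not depend on
$i$. So either $c_i\to0$ or $p_i(x)(1-p_i(x))\to0$. In both cases the
covariance of $X_i(x)$ and $X_i(y)$ tends to zero.

Now let $|W|=d\ge3$, and let $\mathcal L$ be the set of accumulation points.
It is compact, and its members are nearly independent by the inductive
hypothesis. Each member equals $T\nu$ for some $\nu\in\mathcal L$, since we
may pass to a convergent subsequence of the preceding terms.

The function $c$ is continuous on $\mathcal L$. This needs checking only
where some $p(x)$ is $0$ or $1$. Order the numbers $\sqrt{p(x)(1-p(x))}$ as
$s_1\le\cdots\le s_d$, and suppose $s_1>0$. In the product defining $c$, the
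last factor is at most $1/s_d$ in absolute value. The others are
independent, with absolute means $2s_l\le1$. Thus
$|c|\le4s_1s_2/s_d\le4s_1$, which gives continuity.

Let $|c|$ attain its maximum over $\mathcal L$ at $T\nu$, where
$\nu\in\mathcal L$, and suppose this maximum is positive. Then all the
probabilities $p(x)$ of $\nu$ lie in $(0,1)$. Apply Lemma~\ref{lem:top},
with Cauchy--Schwarz at two points and Lemma~\ref{lem:coef} at a third point
$x$. This gives
\[
0<|c(T\nu)|\le|c(\nu)|\max_S|b_{p(x)}(S)|<|c(\nu)|,
\]
a contradiction. So $c$ vanishes on $\mathcal L$.
\end{proof}

\begin{corollary}
A growth process with a nonlinear connective has a limiting distribution if
and only if $p(x)=\lim_iA^i(p_0(x))$ exists for every point $x$. In the
limit the values on $\Omega'$ are independent and are true with
probabilities $p(x)$. The limit is uniform on a set of functions if and only
if every $p(x)$ is $0$, $1/2$ or $1$.
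\end{corollary}

For example, the connective ``exactly one of three'' has $A(p)=3p(1-p)^2$,
which is a contraction of $[1/3,4/9]$ into itself. Starting from the uniform
distribution on literals and constants, there are no ties and $p_1(x)=3/8$.
In the limit, therefore, the entries of the truth table are independently
true with probability $1-1/\sqrt3$.

The selection connective ``if $u_1$ then $u_2$ else $u_3$'' has $A(p)=p$.
Starting from the uniform distribution on projections, the entries become
independent, and the entry at an assignment of weight $w$ is true with
probability $w/n$. For $n\ge3$ this corrects the remark
in~\cite[Section 6]{BP} that this limit is uniform on the bi-preserving
functions.

\section{Growing Uniformly Random Functions}\label{sec:unif}

From now on $\alpha$ is balanced. We identify it with its multilinear
polynomial $\sum_{S\ne\emptyset}\ah(S)\prod_{j\in S}u_j$, and write
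$a_j=\ah(\{j\})$. The $j$th argument is {\bf pivotal} if flipping it changes
the value of $\alpha$; this depends only on the other arguments. Its {\bf
influence} $I_j>0$ is the probability that it is pivotal under $U$. Define
\[
G(t)=\sum_S\ah(S)^2t^{|S|},\qquad \lambda=\sum_ja_j^2,\qquad
I=\sum_jI_j,\qquad \theta=\frac1I\sum_jI_j^2 .
\]
By Lemma~\ref{lem:coef}, $\lambda<1$, and $G(t)/t$ is increasing and less
than $1$ on $(0,1)$. The standard identity $I=G'(1)$ then gives $I>1$. Also
$\theta<1$, since only a linear connective has all influences equal to $1$.

Call $\mu$ {\bf spread} if $p_0(x)=1/2$ for all $x$ and
$|\rho_0(x,y)|\le1/2$ for all $x\ne y$. Whenever all $p_0(x)$ equal $1/2$,
so do all $p_i(x)$, and $\rho_{i+1}=G(\rho_i)$ by Lemma~\ref{lem:top}. For
spread $\mu$ it follows that
\begin{equation}\label{eq:gamma}
|\rho_i(x,y)|\le\gamma^i\quad(x\ne y),\qquad\text{where }\gamma=2G(1/2)<1 .
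\end{equation}

\subsection{Using Private Leaves}

A distribution on $\bits^W$ is an {\bf $r$-mixture} if it can be sampled in
two stages. First draw a vector $Y\in[-1,1]^W$ with $\E Y(x)=0$ and
$\E Y(x)^2\le r$ for all $x$. Then draw the values independently, with means
$Y(x)$. A representation of this kind is the starting point of~\cite{CLL},
where the coins of the model supply it. We construct one by finding, for a
constant fraction of the points, a leaf that matters to that point alone.

\begin{lemma}[The Mixture Lemma]\label{lem:mix}
There are constants $C,\kappa>0$ such that, for every spread $\mu$, every
$i\geq0$ and every set $W$ of $m\ge1$ points, $\pi_i^W$ is an $r$-mixture
with $r=C(m\theta^i)^{2\kappa}$.
\end{lemma}
\begin{proof}
Take a formula of depth $t$ and a small constant $\epsilon>0$. Mark each
leaf with probability $q_0=\epsilon I^{-t}$, independently of everything
else. Reveal the marks, and the labels of the unmarked leaves. The value of
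a node at a point $x$ is now a known function of the values of the marked
leaves at $x$. Call the node {\em open} at $x$ if this function is not
constant. Call a marked leaf {\em relevant} to $x$ if the root's function at
$x$ depends on it. Call $x\in W$ {\em free} if the root's function at $x$
is, up to sign, the value of a single leaf that is relevant to no other
point of $W$.

Let $q_\ell$ be the probability that a node of height $\ell$ is open at a
given point. An open node has two open children, or else an open child that
is pivotal. The values of the siblings of a child are uniform bits,
independent of each other and of that child's subtree. Hence
\[
q_{\ell+1}\le Iq_\ell+k^2q_\ell^2\le Iq_\ell\exp(k^2q_\ell).
\]
If $\exp(2k^2\epsilon/(I-1))\le2$, induction gives $q_\ell\le2q_0I^\ell$ for
$\ell\le t$, and so $\sum_{\ell<t}q_\ell\le2\epsilon/(I-1)$. We may
therefore fix $\epsilon$, independently of $t$, so that
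\begin{equation}\label{eq:q}
k\sum_{\ell<t}q_\ell\le\tfrac12\min_jI_j .
\end{equation}

Fix a leaf $v$. For $0\le\ell<t$, let its ancestor of height $\ell$ be
argument number $j_\ell$ of the next ancestor, and put
$I_v=\prod_\ell I_{j_\ell}$. Let $P_\ell(x)$ be the event that the ancestor
of height $\ell$ is pivotal at $x$, and $O_\ell(x)$ the event that one of
its siblings is open at $x$. These events depend only on the subtrees of the
siblings. So they are independent for different $\ell$, and independent of
the mark of $v$.

Let $E(v,x)$ be the event that $v$ is marked and that, for every $\ell$,
$P_\ell(x)$ holds and $O_\ell(x)$ fails. On this event the root's function
at $x$ is the value of $v$, up to sign. In particular these events are
disjoint for different $v$. By~\eqref{eq:q},
\[
\Pr[E(v,x)]\ge q_0\prod_\ell(I_{j_\ell}-kq_\ell)\ge q_0I_v/2 .
\]
If $v$ is relevant to $y\neq x$, then $P_\ell(y)$ or $O_\ell(y)$ holds for
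every $\ell$, since otherwise an ancestor of $v$ has a constant function at
$y$. Let $g$ be the indicator that argument $j_\ell$ is pivotal.
By~\eqref{eq:gamma},
\[
\Pr[P_\ell(x)\cap P_\ell(y)]=\sum_S\hat g(S)^2\rho_\ell(x,y)^{|S|}
\le I_{j_\ell}^2+\gamma^\ell .
\]
Since $\sum_{\ell<t}(\gamma^\ell+kq_\ell)$ is bounded, there is a constant
$C_0\ge1$ with
\[
\Pr[E(v,x)\text{ and $v$ is relevant to }y]
\le q_0\prod_\ell(I_{j_\ell}^2+\gamma^\ell+kq_\ell)\le C_0q_0I_v^2 .
\]
Now $\sum_vI_v=I^t$ and $\sum_vI_v^2=(\theta I)^t$. Summing over $v$ and $y$
gives
\[
\Pr[x\text{ is free}]\ge\epsilon\,(1/2-C_0m\theta^t).
\]
Choose the least $t$ with $C_0m\theta^t\le1/4$, so that this probability is
at least $\epsilon/4$.

Next reveal the labels of the marked leaves that are relevant to two or more
points of $W$. Relevance was decided without looking at any marked label, so
the labels still hidden remain independent with distribution $\mu$. The
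values of the root at different points of $W$ depend on disjoint sets of
them, and are therefore conditionally independent. Their conditional means
$Y(x)$ satisfy $\E Y(x)=0$, and $Y(x)=0$ when $x$ is free. Thus $\pi_t^W$ is
an $r_0$-mixture with $r_0=1-\epsilon/4$.

Finally, $T$ takes an $r$-mixture to a $G(r)$-mixture: use the vector
$\alpha(Y_1,\ldots,Y_k)$, where the $Y_j$ are independent copies of $Y$.
Define $\kappa>0$ by $\theta^{2\kappa}=G(r_0)/r_0$. Then $\pi_i^W$ is a
$\theta^{2\kappa(i-t)}$-mixture for $i\ge t$. The same holds trivially for
$i<t$, with $Y=X_i$. Since $\theta^{-t}\le4C_0m/\theta$, the lemma follows.
\end{proof}

\subsection{Convergence Bounds}

The Mixture Lemma lets us treat the siblings of an argument as a source of
noise that acts independently at each point. The next lemma compares such
noise with the deletion of points. It is a Hellinger version of an
inequality of Samorodnitsky~\cite{Sam}, in the form given by Polyanskiy and
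Wu~\cite{PW}. We claim no novelty for it.

\begin{lemma}\label{lem:noise}
Let $K$ act on $\bits^W$ by replacing the value $u$ at each point $x$,
independently, by a random sign of mean $s_xu+t_x$, where $|s_x|+|t_x|\le1$.
Let $R\subseteq W$ contain each $x$ independently with probability
$\eta_x=s_x^2+|t_x|$. Then, for all distributions $\nu$ and $\omega$,
\[
H(K\nu,K\omega)^2\le\E\,H(\nu^R,\omega^R)^2 .
\]
\end{lemma}
\begin{proof} The proof is in Appendix~\ref{app:noise}. \end{proof}

Put $h_i(W)=H(\pi_i^W,U)$. For spread $\mu$ this is zero when $|W|\le1$.

\begin{lemma}\label{lem:rec}
There is a constant $C_1$ with the following property. Let $\mu$ be spread,
$|W|=m\geq1$, and $\delta=C_1(m\theta^i)^\kappa$. There are random subsets
$R_1,\ldots,R_k$ of $W$ such that
\[
h_{i+1}(W)\le\sum_j\bigl(\E\,h_i(R_j)^2\bigr)^{1/2},
\]
and $\Pr[V\subseteq R_j]\le a_j^{2|V|}+\delta$ for all $V\subseteq W$ with
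$1\le|V|\le3$.
\end{lemma}
\begin{proof}
Let $\nu_j$ be the distribution on $\bits^W$ of $\alpha(f_1,\ldots,f_k)$,
where the $f_l$ are independent, the first $j$ have distribution $\pi_i^W$,
and the rest are uniform. Then $\nu_0=U$ and $\nu_k=\pi_{i+1}^W$, so
$h_{i+1}(W)\le\sum_jH(\nu_j,\nu_{j-1})$.

Represent $f_1,\ldots,f_{j-1}$ as $r$-mixtures by Lemma~\ref{lem:mix}, and
condition on their vectors $Y_1,\ldots,Y_{j-1}$. Then $\nu_j$ and
$\nu_{j-1}$ become $K\pi_i^W$ and $KU$, where $K$ is as in
Lemma~\ref{lem:noise} with
\[
s_xu+t_x=\alpha(Y_1(x),\ldots,Y_{j-1}(x),u,0,\ldots,0).
\]
Let $R_j$ be the corresponding random set. By convexity,
$H(\nu_j,\nu_{j-1})^2\le\E\,h_i(R_j)^2$, where the expectation includes the
$Y_l$. Distinct monomials in the $Y_l(x)$ are orthogonal, so
$\E t_x^2\le r$ and $\E(s_x-a_j)^2\le r$. Hence
$\E|\eta_x-a_j^2|\le3\sqrt r$. As $\eta_x$ and $a_j^2$ lie in $[0,1]$,
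\[
\Pr[V\subseteq R_j]=\E\prod_{x\in V}\eta_x\le a_j^{2|V|}+9\sqrt r .
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:crude}
Let $\max(\lambda,\theta)<\sigma<1$. There is a constant $B$, depending on
$\alpha$ and $\sigma$, such that
$h_i(W)\le B\binom{|W|}2^{1/2}\sigma^i$ for every spread $\mu$ and all $i$
and $W$.
\end{proposition}
\begin{proof}
We use induction on $i$, for all $W$ at once. The case $i=0$ holds if
$B\ge\sqrt2$. For the step we may assume $m=|W|\ge2$ and
$B\binom m2^{1/2}\sigma^{i+1}<\sqrt2$, since otherwise there is nothing to
prove. Then $m\theta^i\le m\sigma^i\le2\sqrt2/(B\sigma)$. So if $B$ is
large, the number $\delta$ of Lemma~\ref{lem:rec} satisfies
$\lambda+k\sqrt\delta\le\sigma$. That lemma gives
\[
h_{i+1}(W)\le B\binom m2^{1/2}\sigma^i\sum_j(a_j^4+\delta)^{1/2}
\le B\binom m2^{1/2}\sigma^{i+1}.\qedhere
\]
\end{proof}

We apply this to two processes, writing $N=|\Omega|$ for both. In the {\bf
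cube process}, which is Savick\'y's, $\Omega=\bits^n$ and $\mu$ is uniform
on the $2n$ literals and the two constants. In the {\bf slice process}, $n$
is even, $\Omega$ consists of the assignments of weight $n/2$, and $\mu$ is
uniform on the $n$ projections and the two constants. In both, $p_0(x)=1/2$,
and
\[
\rho_0(x,y)=\frac{\langle x,y\rangle+1}{n+1}\quad\text{(cube)},\qquad
\rho_0(x,y)=\frac{\langle x,y\rangle+2}{n+2}\quad\text{(slice)}.
\]
So $|\rho_0(x,y)|\le1-1/n$ for $x\ne y$. We have $|G(t)|\le G(|t|)$, and on
$[0,1]$ the bound $G(t)\le\lambda t+(1-\lambda)t^2$ gives
$1-G(t)\ge(1-t)(1+(1-\lambda)t)$. Hence there is a depth $\tau=O(\log n)$ at
which $\pi_\tau$ is spread. Counting formulas also gives
\begin{equation}\label{eq:count}
\|\pi_i-U\|\ge1-(2n+2)^{k^i}2^{-N}.
\end{equation}

\begin{theorem}\label{thm:linear}
Let $\alpha$ be any balanced nonlinear connective, and fix
$\epsilon\in(0,1)$. In the cube process, the least depth beyond which
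$\|\pi_i-U\|\le\epsilon$ lies between
\[
(1-o(1))\,\frac n{\log k}\qquad\text{and}\qquad
(1+o(1))\,\frac n{\log(1/\max(\lambda,\theta))}.
\]
\end{theorem}
\begin{proof}
The lower bound follows from~\eqref{eq:count}. For each
$\sigma\in(\max(\lambda,\theta),1)$, Proposition~\ref{prop:crude} started
from $\pi_\tau$ gives $\|\pi_i-U\|\le B2^n\sigma^{i-\tau}$ for $i\ge\tau$.
This proves the upper bound.
\end{proof}

\section{Growing Slice Functions}\label{sec:slice}

\subsection{Using Regular Connectives}

Call a balanced nonlinear connective {\bf regular} if $\theta<\lambda$ and
at least two of the $a_j$ are nonzero. The second condition implies
\begin{equation}\label{eq:reg}
\sum_j|a_j|^d<\lambda^{d/2}\qquad(d>2).
\end{equation}
A monotone connective has $a_j=I_j$, and hence $\theta=\lambda/I$. So every
monotone balanced non-projection connective is regular. In this section
$\alpha$ is regular. We first sharpen Proposition~\ref{prop:crude} by
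separating the contribution of pairs of points from that of larger sets.

\begin{proposition}\label{prop:sharp}
There is a constant $\sigma<\lambda$ such that, for every spread $\mu$ and
all $i$ and $W$,
\[
h_i(W)=O\bigl(\lambda^i\,\Gamma(W)^{1/2}+(|W|\sigma^i)^{3/2}\bigr),
\]
where $\Gamma(W)$ is the sum of $\rho_0(x,y)^2$ over the two-element subsets
$\{x,y\}$ of $W$.
\end{proposition}
\begin{proof}
By~\eqref{eq:reg} we can choose $\sigma\in(\theta,\lambda)$ with
$\sum_j|a_j|^3<\sigma^{3/2}$. Put
\[
\delta_i=C_1\bigl(2(\theta/\sigma)^i\bigr)^\kappa,\qquad D_0=1,\qquad
D_{i+1}=D_i\bigl(1+k\sqrt{\delta_i}/\lambda\bigr).
\]
The $D_i$ are bounded, because the $\delta_i$ decrease geometrically. For a
large constant $B$ we prove by induction on $i$ that, with $m=|W|$,
\begin{equation}\label{eq:ansatz}
h_i(W)\le D_i\lambda^i\,\Gamma(W)^{1/2}+B\binom m3^{1/2}\sigma^{3i/2}.
\end{equation}
This is trivial for $m\le1$. For $i=0$ it follows from
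$|\sqrt{1+t}-1|\le|t|$ when $m=2$, and from $B\ge\sqrt2$ when $m\ge3$.

For the step we may assume $B\binom m3^{1/2}\sigma^{3(i+1)/2}<\sqrt2$. If
$m\ge3$, this gives $m\sigma^i=O(B^{-2/3})$. So for large $B$ we have both
$m\sigma^i\le2$ and $\sum_j(a_j^6+\delta)^{1/2}\le\sigma^{3/2}$, where
$\delta$ is as in Lemma~\ref{lem:rec}. If $m=2$, then $m\sigma^i\le2$ still
holds, and $\binom m3=0$. In either case $\delta\le\delta_i$.
Lemma~\ref{lem:rec} and Minkowski's inequality now give
\[
h_{i+1}(W)\le D_i\lambda^i\,\Gamma(W)^{1/2}\sum_j(a_j^4+\delta_i)^{1/2}
+B\binom m3^{1/2}\sigma^{3i/2}\sum_j(a_j^6+\delta)^{1/2}.
\]
The first sum is at most $\lambda+k\sqrt{\delta_i}$, so~\eqref{eq:ansatz}
holds for $i+1$.
\end{proof}

We need two further estimates. The first says that fourth moments are close
to those of Gaussian variables.

\begin{lemma}\label{lem:four}
There is a constant $\beta<\lambda^2$ such that, for every spread $\mu$ and
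distinct points $x,y,x',y'$,
\begin{multline*}
\E X_i(x)X_i(y)X_i(x')X_i(y')\\
=\rho_i(x,y)\rho_i(x',y')+\rho_i(x,x')\rho_i(y,y')
+\rho_i(x,y')\rho_i(y,x')+O(\beta^i).
\end{multline*}
\end{lemma}
\begin{proof} The proof is in Appendix~\ref{app:four}. \end{proof}

For the second, let $M$ be the $N\times N$ matrix with entries
$M_{xy}=\rho_0(x,y)$. Let $e_i(x,y)=\lambda^{-i}\rho_i(x,y)-M_{xy}$ for
$x\ne y$, and $e_i(x,x)=0$. Write $\|\cdot\|_4$ for the $L^4$ norm under the
uniform distribution on $\Omega^2$.

\begin{lemma}\label{lem:matrix}
In the cube and slice processes, uniformly in $i$,
\[
\|M\|_4=O(n^{-1/2}),\qquad\|e_i\|_4=O(n^{-1}),\qquad
\tr M^2\ge\frac{N^2}{n+1},\qquad\tr M^4\le\frac{8N^4}{n^3}.
\]
\end{lemma}
\begin{proof} The proof is in Appendix~\ref{app:matrix}. \end{proof}

\subsection{Convergence Bounds}

\begin{theorem}\label{thm:cutoff}
Let $\alpha$ be regular, and put $z=N\lambda^i/\sqrt n$. There is a constant
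$C$ such that in the cube and slice processes, for all large $n$ and all
$i$,
\[
1-\frac Cz-\frac C{\sqrt n}\ \le\ \|\pi_i-U\|\ \le\ Cz .
\]
In particular, the cube process has cutoff at depth
$(n-\frac12\log n)/\log(1/\lambda)+O(1)$.
\end{theorem}
\begin{proof}
For the upper bound we may assume $z<1$. Then $i$ is at least a constant
multiple of $n$, and so $i\ge\tau$. Apply Proposition~\ref{prop:sharp} to
the process started from $\pi_\tau$. By Lemma~\ref{lem:matrix},
$\sum_{x\ne y}\rho_\tau(x,y)^2=O(\lambda^{2\tau}N^2/n)$, so the first term
of the bound is $O(z)$. The second is
\[
(N\sigma^{i-\tau})^{3/2}=z^{3/2}\,n^{O(1)}(\sigma/\lambda)^{3i/2}=O(z).
\]

For the lower bound we may assume $z\ge1$. By~\eqref{eq:count} and
$N\ge2^n/(n+1)$, we may also assume $i\ge n/(2\log k)$. We distinguish
$\pi_i$ from $U$ by the statistic
\[
F(f)=\sum_{x\ne y}M_{xy}f(x)f(y).
\]
Put $L=N^2\lambda^i/(2n)$. Each estimate below uses Lemma~\ref{lem:matrix}
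with H\"older's inequality. Under $U$ the mean of $F$ is $0$, and its
variance is $O(N^2/n)=O(L^2/z^2)$. Under $\pi_i$ its mean is
\[
\lambda^i\bigl(\tr M^2-N+O(N^2n^{-3/2})\bigr)\ge L .
\]
Its variance under $\pi_i$ is the sum of $M_{xy}M_{x'y'}$ times the
covariance of $X_i(x)X_i(y)$ and $X_i(x')X_i(y')$. There are three kinds of
terms.
\begin{enumerate}
\item Equal pairs $\{x,y\}=\{x',y'\}$ contribute $O(N^2/n)=O(L^2/z^2)$.
\item If the pairs share one point, say $x=x'$, the covariance is at most
$|\rho_i(y,y')|+|\rho_i(x,y)|$ in absolute value. These terms contribute
$O(N^3\lambda^in^{-3/2})=O(L^2/z)$.
\item For disjoint pairs, Lemma~\ref{lem:four} started from $\pi_\tau$ shows
that the covariance is
\[
\rho_i(x,x')\rho_i(y,y')+\rho_i(x,y')\rho_i(y,x')+O(\beta^{i-\tau}).
\]
Substitute $\rho_i=\lambda^i(M+e_i)$. Only $O(N^3)$ quadruples have a
repeated point, so these terms contribute
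\[
2\lambda^{2i}\bigl(\tr M^4+O(N^3)+O(N^4n^{-5/2})\bigr)
+O(N^4\beta^{i-\tau})=O(L^2/\sqrt n).
\]
Here we used that $(\beta/\lambda^2)^i$ is exponentially small in $n$.
\end{enumerate}
By Chebyshev's inequality, the event $F\ge L/2$ has probability $O(1/z^2)$
under $U$, and probability $1-O(1/z+1/\sqrt n)$ under $\pi_i$.
\end{proof}

It remains to restore the assignments off the middle level. Let
$\mathcal S_{n/2,n}$ be the set of {\bf slice functions}: those that are
false at all weights below $n/2$ and true at all weights above $n/2$. We
obtain the sharp form of the theorem of Brodsky and Pippenger.

\begin{theorem}\label{thm:slice}
Let $\alpha$ be a monotone balanced non-projection connective, so that
$\lambda=\sum_jI_j^2$. Let $n$ be even and large, let $\mu$ be uniform on
the projections and constants on $\bits^n$, and let $\pi$ be uniform on
$\mathcal S_{n/2,n}$. Put
\[
i^*=\frac{n-\log n}{\log(1/\lambda)} .
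\]
There is a constant $C$, depending only on $\alpha$, such that for all $i$
\[
1-C\lambda^{i^*-i}-\frac C{\sqrt n}\ \le\ \|\pi_i-\pi\|\ \le\
C\lambda^{i-i^*}.
\]
\end{theorem}
\begin{proof}
Let $W$ be the middle level. Then $\pi_i^W$ is the slice process, and
\[
\|\pi_i^W-U\|\le\|\pi_i-\pi\|
\le\|\pi_i^W-U\|+\Pr[X_i\notin\mathcal S_{n/2,n}].
\]
Since $|W|=\Theta(2^n/\sqrt n)$, the number $z$ in Theorem~\ref{thm:cutoff}
is $\Theta(\lambda^{i-i^*})$. It therefore suffices to show that the last
probability is $O(\lambda^i)$ for $i\ge i^*$.

This is the usual amplification argument~\cite{Va,BP}. The connective is
false on inputs of weight at most one, since otherwise it would dominate a
projection and, being balanced, would equal it. Thus $A(p)\le k^2p^2$. Also
$A(1/2)=1/2$ and $A'(1/2)=I>1$. The characteristic polynomial of a monotone
non-projection has at most one fixed point in $(0,1)$~\cite{MS}, so $A(p)<p$
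on $(0,1/2)$. Below the middle level $p_0(x)\le1/2-1/(n+2)$. Hence
$O(\log n)$ steps bring $k^2p_i(x)$ below $1/2$, and from then on
$k^2p_{i+1}(x)\le(k^2p_i(x))^2$. The points above the middle level are
handled by the dual connective. A union bound gives
$\Pr[X_i\notin\mathcal S_{n/2,n}]\le2^n\,2^{-2^{i-O(\log n)}}$, which is
$O(\lambda^i)$ for $i\ge i^*$.
\end{proof}

For the majority of three, $\lambda=3/4$. The transition then takes place
within a bounded number of levels of depth $(n-\log n)/\log(4/3)$, which is
about $2.41\,n$.

\section{Conclusion}

The long-run behavior of a growth process with a nonlinear connective is
determined by its ties and by the iteration of one polynomial in one
variable. For balanced connectives the cube process converges in linear
depth, and for regular ones we have located the transition to within an
additive constant.

For connectives that are not regular, Theorem~\ref{thm:linear} leaves the
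leading constant open. It cannot always be $1/\log(1/\lambda)$, because the
counting bound~\eqref{eq:count} is larger when $\lambda<1/k$. We have also
given no rate of convergence for the non-uniform limits of
Section~\ref{sec:indep}.

\appendix
\section{Proofs of Lemmas \ref{lem:noise}, \ref{lem:four} and
\ref{lem:matrix}}

\subsection{Proof of Lemma~\ref{lem:noise}}\label{app:noise}
\begin{proof}
First let $W$ be a single point, with parameters $s,t$, and let the two
input distributions have means $u\ne v$. If $t=0$, the squared distance
between the outputs is
\[
\tfrac12s^2(u-v)^2\bigl(g(s)+g(-s)\bigr),\qquad
g(s)=\bigl(\sqrt{1+su}+\sqrt{1+sv}\bigr)^{-2}.
\]
The function $g$ is convex on $[-1,1]$, being the inverse square of a
positive concave function. So $g(s)+g(-s)\le g(1)+g(-1)$, and $K$ multiplies
$H^2$ by at most $s^2$. If $0<|t|<1$, then $K$ outputs a constant with
probability $|t|$, and otherwise acts with parameters $s/(1-|t|)$ and $0$.
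By convexity it multiplies $H^2$ by at most $s^2/(1-|t|)\le s^2+|t|$. The
case $|t|=1$ is trivial.

For general $W$, fix $x\in W$ and let $V=W\setminus\{x\}$. Write $\nu_f$ and
$\omega_f$ for the conditional distributions of the value at $x$, given the
values $f$ on $V$. Then
\[
H(\nu,\omega)^2=H(\nu^V,\omega^V)^2
+\sum_f\sqrt{\nu^V(f)\,\omega^V(f)}\;H(\nu_f,\omega_f)^2 .
\]
Applying the noise at $x$ alone leaves the first term unchanged and
multiplies the sum by at most $\eta_x$. The new squared distance is
therefore at most
\[
\eta_xH(\nu,\omega)^2+(1-\eta_x)H(\nu^V,\omega^V)^2 .
\]
This holds for all pairs of distributions, and noise or deletion at one
point commutes with noise or deletion at another. Applying it at each point
in turn proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:four}}\label{app:four}
\begin{proof}
Put $\Delta_i(W)=\E\prod_{x\in W}X_i(x)$. Expanding $\alpha$ at each point
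gives Savick\'y's recurrence~\cite{Sa90},
\[
\Delta_{i+1}(W)=\sum_{(S_x)}\ \prod_{x\in W}\ah(S_x)
\prod_{j=1}^k\Delta_i(W_j),\qquad W_j=\{x:j\in S_x\},
\]
where the $S_x$ range over nonempty sets of arguments. By
Proposition~\ref{prop:sharp}, $|\Delta_i(W)|\le2h_i(W)=O(\lambda^i)$ for
$1\le|W|\le4$. For $|W|=d\in\{3,4\}$, the terms with only one nonempty $W_j$
sum to $(\sum_ja_j^d)\Delta_i(W)$, and every other term is
$O(\lambda^{2i})$. By~\eqref{eq:reg}, it follows that
$\Delta_i(W)=O(\lambda^{i|W|/2})$ for all $|W|\le4$.

Now let $W=\{x,y,x',y'\}$. Let $w_i$ be the sum of the three products in the
statement, and put $a=\sum_ja_j^4<\lambda^2$. A term with
$\sum_j|W_j|\ge5$ is $O(\lambda^{5i/2})$. In every other term the $W_j$
partition $W$, and the term vanishes if some block is a singleton. Hence
\[
\Delta_{i+1}(W)=a\,\Delta_i(W)+(\lambda^2-a)w_i+O(\lambda^{5i/2}).
\]
Since $G(t)=\lambda t+O(t^2)$, we also have
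$w_{i+1}=\lambda^2w_i+O(\lambda^{3i})$. Subtracting,
\[
\Delta_{i+1}(W)-w_{i+1}=a\,(\Delta_i(W)-w_i)+O(\lambda^{5i/2}).
\]
So the lemma holds for any $\beta$ with
$\max(a,\lambda^{5/2})<\beta<\lambda^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:matrix}}\label{app:matrix}
\begin{proof}
Let $x,y$ be independent and uniform in $\Omega$. On the cube,
$\langle x,y\rangle$ is a sum of $n$ independent signs. On the slice, it is
twice the sum of $n/2$ signs drawn without replacement from a balanced
population. In both cases Hoeffding's inequality gives
$\Pr[|\langle x,y\rangle|\ge s]\le2e^{-s^2/(4n)}$. So
$\E|M_{xy}|^q=O(n^{-q/2})$ for $q=4,8$, and $\Pr[|M_{xy}|>1/2]$ is
exponentially small in $n$.

For $|t|\le1/2$ we have $G(t)=\lambda t(1+\xi)$ with $|\xi|\le|t|/\lambda$,
and the iterates satisfy $|G^\ell(t)|\le\gamma^\ell|t|$. Multiplying the
factors $1+\xi$ along the orbit gives $\lambda^{-i}G^i(t)=t+O(t^2)$,
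uniformly in $i$. Thus $e_i(x,y)=O(M_{xy}^2)$ when $|M_{xy}|\le1/2$. For the
remaining pairs, use $|\rho_i|\le1$ up to depth $\tau$ and the same estimate
afterwards. This gives $e_i(x,y)=O(\lambda^{-\tau})=n^{O(1)}$. Hence
$\|e_i\|_4=O(1/n)$.

Finally, $M$ is the average of the matrices $ff^{\mathsf T}$ over $f$ drawn
from $\mu$. It is positive semidefinite, with trace $N$ and rank at most
$n+1$, so $\tr M^2\ge N^2/(n+1)$. On the cube the projections and the
constant $1$ are orthogonal, and the nonzero eigenvalues of $M$ equal
$N/(n+1)$. On the slice the projections are orthogonal to the constant. Their
Gram matrix has diagonal entries $N$ and other entries $-N/(n-1)$, so its
eigenvalues are at most $Nn/(n-1)\le2N$. In both cases every eigenvalue of
$M$ is at most $2N/n$, and therefore $\tr M^4\le N(2N/n)^3$.
\end{proof}

\end{document}
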